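\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\D}{\mathcal D}

\title{The optimal friction exponent for plane flows\\ between rough Navier-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-dimensional Navier-Stokes flow with prescribed flux through a periodic channel with rough, impermeable walls. Between flat walls the friction factor $f$ is bounded independently of the Reynolds number $\Rey$, and it has been an open question whether such a bound survives roughness. For Navier-slip walls we show that it does not, and we determine the correct exponent. In every smooth channel all solutions, steady or not, satisfy
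\[
f\lesssim \Rey\,(\log\Rey)^2 .
\]
Conversely, for every constant friction coefficient, including zero, we construct a fixed smooth channel, arbitrarily $C^1$-close to a flat one, which carries steady solutions with
\[
f\sim\Rey
\]
at all large Reynolds numbers. For these flows the pressure drop is cubic in the flux. The upper bound follows by measuring the pressure drop in a thin strip at one wall. The steady solutions consist of a row of fast eddies, held in place by the roughness and driven by a thin jet that winds between them.
\end{abstract}

\section{Introduction}

We study pressure-driven flow through a channel, governed by the Navier-Stokes equations for the velocity $u=(u_1,u_2)$ and the pressure $p$,
\begin{equation}\label{NS}\tag{NS}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=G(t)e_1,\qquad \nabla\cdot u=0,
\end{equation}
in the domain
\[
\Omega=\{(x,y)\ |\ x\in\R/\Gamma\mathbb Z,\ h_-(x)<y<h_+(x)\}.
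\]
The profiles $h_-<h_+$ are smooth and describe the walls $\gamma^\pm=\{y=h_\pm(x)\}$. All variables are $\Gamma$-periodic in $x$, and the mean pressure gradient $G(t)$ adjusts so as to maintain a given flux $Q>0$:
\begin{equation}\label{flux}\tag{F}
\int_{h_-(x)}^{h_+(x)}u_1\,dy=Q .
\end{equation}
On both walls we impose the Navier-slip conditions
\begin{equation}\label{BC}\tag{BC}
u\cdot n=0,\qquad \tau\cdot\mathbb Du\,n+\alpha\,u\cdot\tau=0 .
\end{equation}
Here $n$ is the outer unit normal, $\tau=(-n_2,n_1)$, $\mathbb Du$ is the symmetric part of $\nabla u$, and the friction coefficient $\alpha\ge0$ is smooth. The Reynolds number and the friction factor are
\[
\Rey=\frac Q\nu,\qquad f=\frac{\langle G\rangle}{Q^2},\qquad\text{where}\quad
\langle G\rangle=\limsup_{T\to\infty}\frac1T\int_0^TG\,dt .
\]
The mean rate of energy dissipation is $\Gamma Q^3f$. A bound $f\lesssim1$ therefore expresses both the quadratic drag law and Kolmogorov's scaling of the dissipation. It is also what experiments in rough pipes have indicated since Nikuradse \cite{Nik}.

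For flat no-slip walls the bound $f\lesssim1$ goes back to Busse \cite{Bus} and to Constantin and Doering \cite{CD}, who used the background method. Goluskin and Doering \cite{GD} adapted that method to convection between rough plates, and pointed to channel flow between rough walls as a harder goal. Kerswell \cite{Ker} announced $f\lesssim1$ for rough no-slip channels, but withdrew the bound in a corrigendum \cite{Ker2}. Kumar \cite{Kum} explained why the usual construction of background flows is not available in this geometry. The difficulty is the same for no-slip and for Navier-slip walls: a field that carries the flux along a curved wall has a strain which viscosity cannot absorb at large $\Rey$. The general remedy is Hopf's logarithmic cut-off \cite{Hop} (see \cite{SWX} for flux carriers with Navier-slip conditions), and it gives bounds exponential in $\Rey$. We know of no polynomial bound for general rough channels, and of no example in which $f$ is unbounded as $\Rey\to\infty$.

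In this paper we settle the question for Navier-slip walls. Our first result is a polynomial bound, with no restriction on the size of the roughness or of the friction.

\begin{theorem}\label{thm:upper}
Let $u$ be a smooth solution of \eqref{NS}, \eqref{flux}, \eqref{BC} on $\overline\Omega\times[0,\infty)$. There is a constant $C$, depending only on $\Omega$ and $\alpha$, such that
\[
f\le C\,\Rey\,(\log\Rey)^2\qquad\text{for all }\Rey\ge2 .
\]
\end{theorem}

This exceeds the quadratic law by a full power of $\Rey$. Our main result is that this power is really there.

\begin{theorem}\label{thm:lower}
Let $\alpha_0\ge0$ and $\delta_0>0$ be constants. There exist a smooth periodic channel with $\|h_\pm\mp\frac12\|_{C^1}\le\delta_0$ and constants $c,C,\Rey_0>0$ such that, for $\alpha\equiv\alpha_0$ and every $\Rey\ge\Rey_0$, the problem \eqref{NS}, \eqref{flux}, \eqref{BC} has a smooth steady solution with
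\[
c\,\Rey\le f\le C\,\Rey .
\]
If a suitable smooth, non-constant $\alpha\ge\alpha_0$ is allowed, the $C^1$ norm may be replaced by any $C^m$ norm.
\end{theorem}

The channel and the friction coefficient do not depend on $\Rey$. In this channel the largest friction factor is thus $\Rey^{1+o(1)}$, whereas between flat Navier-slip walls it is $O(\Rey^{-1})$ (Remark \ref{rem:flat}). Plane solutions also solve the three-dimensional problem, so $f\lesssim1$ fails for Navier-slip channels in three dimensions too. We do not claim that these solutions are stable. Theorem \ref{thm:upper} is only two-dimensional, and neither theorem covers no-slip walls, for which the question stays open.

The flows of Theorem \ref{thm:lower} look as follows. Choose units in which the velocity is of order one and $\nu$ is small. The channel is filled with counter-rotating eddies of vorticity $\pm1$, which dissipate energy at a rate of order $\nu$. The whole flux is carried by a jet of width $\sqrt\nu$ that passes alternately above and below them. Hence $Q\sim\sqrt\nu$, the energy balance gives $G\sim\nu/Q\sim\sqrt\nu$, and $f\sim\nu^{-1/2}\sim\Rey$. The roughness has two tasks. A long undulation of the walls prevents the eddies from being pushed downstream. Patches of short ripples generate vorticity in the jet, of the sign that the next eddy needs.

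Several known ideas enter the proofs. The control of vorticity by the maximum principle under Navier-slip conditions is due to Clopeau, Mikeli\'c and Robert \cite{CMR} and to Lopes Filho, Nussenzveig Lopes and Planas \cite{LNP}. Estimating a constant flux in a strip at the wall is the method of Seis \cite{Sei}. Bleitner and Nobili \cite{BN} used both for convection between rough Navier-slip walls, and we take the boundary identities from their paper. Constancy of the vorticity in a steady eddy is the Prandtl-Batchelor principle \cite{Bat}; see \cite{GXX} for a recent general version. Rigorous constructions of Prandtl-Batchelor flows, such as \cite{FGLT,CWW,JT}, concern limits with a single value of the vorticity, while several eddies were treated by formal asymptotics in \cite{KC,CC}. The boundary layer along the edges of the eddies is the one found by Childress \cite{Chi} for passive scalars, see also \cite{NPR}. Finally, it is known from homogenization at fixed viscosity that ripples of wavelength $\varepsilon$ and height $\varepsilon^{3/2}$ act as friction \cite{CLS}. We need this effect when $\nu\to0$ first, and prove it in that setting.

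\section{Preliminaries}

We write $u=(\partial_y\psi,-\partial_x\psi)$ with $\psi=\pm Q/2$ on $\gamma^\pm$, and $\omega=\partial_xu_2-\partial_yu_1=-\Delta\psi$. The curvature $\kappa$ of the walls is defined by $(\tau\cdot\nabla)\tau=\kappa n$. Since $u\cdot\tau=-\partial_n\psi$, the equations and the slip condition take the form (see \cite[Section 3]{BN})
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega=\nu\Delta\omega\ \text{ in }\Omega,\qquad
\omega=\beta\,\partial_n\psi\ \text{ on }\partial\Omega,\qquad \beta:=2(\alpha+\kappa).
\end{equation}
Every divergence-free $u\in H^1$ tangent to the walls satisfies
\begin{equation}\label{D}
\D(u):=2\|\mathbb Du\|_2^2+2\int_{\partial\Omega}\alpha|u|^2=\|\omega\|_2^2+\int_{\partial\Omega}\beta(\partial_n\psi)^2,
\end{equation}
and solutions obey the energy balance
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|_2^2+\nu\D(u)=\Gamma QG .
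\end{equation}
If both walls are flat and $\alpha\equiv0$, integration of \eqref{NS} gives $G=0$, and we disregard this case. Otherwise $\D$ vanishes only at $u=0$, because a periodic rigid motion is constant. Korn's inequality and compactness then give
\begin{equation}\label{korn}
\D(u)\ge c\|u\|_{H^1}^2 .
\end{equation}
We also use the elliptic estimate with linear dependence on the exponent \cite{Yud}, and its consequence by interpolation and $Q\le C\|u\|_2$:
\begin{align}
\|u\|_{W^{1,r}}&\le Cr\,(\|\omega\|_r+Q)\qquad(2\le r<\infty),\label{CZ}\\
\|u\|_\infty&\le\epsilon\|\omega\|_4+C_\epsilon\|u\|_2\qquad(\epsilon>0).\label{interp}
\end{align}

The pressure drop equals the flux of vorticity across the channel, and may be measured at any level.

\begin{proposition}
Let $\zeta$ be smooth, equal to $0$ near $\gamma^-$ and to $1$ near $\gamma^+$. Then
\begin{equation}\label{Grep}
\Gamma G=\frac d{dt}\int_\Omega\nabla\psi\cdot\nabla\zeta-\int_\Omega\omega\,(u\cdot\nabla\zeta+\nu\Delta\zeta).
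\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{NS} with the compactly supported field $v=(\partial_y\zeta,-\partial_x\zeta)$. We have $\int v_1=\Gamma$ and $\int\Delta u\cdot v=\int\omega\Delta\zeta$. From $u\cdot\nabla u=\omega(-u_2,u_1)+\frac12\nabla|u|^2$ we get $\int(u\cdot\nabla u)\cdot v=-\int\omega\,u\cdot\nabla\zeta$.
\end{proof}

\begin{definition}
Let $\nu>0$ and let $\psi\in W^{2,8}(\Omega)\subset C^{1,3/4}(\overline\Omega)$ be constant on each wall. A \emph{scalar carried by $(\psi,\nu)$} is a solution $\theta\in H^1(\Omega)\cap C(\overline\Omega)\cap C^2(\Omega)$ of $u\cdot\nabla\theta=\nu\Delta\theta$.
\end{definition}

For boundary data in $C^{3/4}(\partial\Omega)$ there is exactly one such scalar. It obeys the maximum principle, and
\begin{equation}\label{weak}
\nu\int_\Omega\nabla\theta\cdot\nabla\chi=\int_\Omega\theta\,u\cdot\nabla\chi\qquad\text{for all }\chi\in H^1_0(\Omega).
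\end{equation}
If $Z\in H^1$ has the same boundary values as $\theta$, the choice $\chi=\theta-Z$ yields
\begin{equation}\label{bg}
\|\nabla\theta\|_2^2\le\|\nabla Z\|_2^2+2\nu^{-1}\|\theta\|_\infty\|u\cdot\nabla Z\|_1 .
\end{equation}

\section{Upper bound on the friction factor}

Rescaling time and velocity changes neither $f$ nor $\Rey$. In this section we therefore take $\nu=1$ and $Q=\Rey\ge2$.

\subsection{A-priori estimate for the energy}

\begin{lemma}\label{lem:energy}
Let $\Lambda\ge Q$ and $r=4+\log\Lambda$, and suppose that $\|\omega(t)\|_r\le\Lambda$ for $t_0\le t<t_1$. Then, on this interval,
\[
\|u(t)\|_2^2\le e^{-c(t-t_0)}\|u(t_0)\|_2^2+CQ\Lambda^{3/2}(\log\Lambda)^{1/2}.
\]
If $t_1=\infty$, then also $\langle G\rangle\le C\Lambda^{3/2}(\log\Lambda)^{1/2}$.
\end{lemma}

\begin{proof}
In \eqref{Grep} take $\zeta=\zeta_0\big((y-h_-(x))/\delta\big)$, where $\zeta_0$ vanishes near $0$ and equals $1$ on $[1,\infty)$, and $\delta=c(\Lambda\log\Lambda)^{-1/2}$ is smaller than the width of the channel. The function $w=u_2-h_-'u_1$ vanishes on $\gamma^-$, so its $L^r$ norm in the strip $0<y-h_-<\delta$ is at most $C\delta\|\nabla u\|_r$. We have $u\cdot\nabla\zeta=\delta^{-1}\zeta_0'w$ and $\delta^{-1/r}\le C$. H\"older's inequality and \eqref{CZ} give
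\[
\Big|\int_\Omega\omega(u\cdot\nabla\zeta+\Delta\zeta)\Big|\le C\big(r\delta^{1-\frac2r}\Lambda^2+\delta^{-1-\frac1r}\Lambda\big)\le C\Lambda^{3/2}(\log\Lambda)^{1/2}.
\]
Moreover $|\int\nabla\psi\cdot\nabla\zeta|\le C\|u\|_\infty\le C\Lambda$. Averaging \eqref{Grep} proves the second claim. By \eqref{energy}, \eqref{korn} and \eqref{Grep}, the quantity $\mathcal E=\frac12\|u\|_2^2-Q\int\nabla\psi\cdot\nabla\zeta$ satisfies
\[
\frac{d\mathcal E}{dt}=-\D(u)-Q\int_\Omega\omega(u\cdot\nabla\zeta+\Delta\zeta)\le-c\,\mathcal E+CQ\Lambda^{3/2}(\log\Lambda)^{1/2},
\]
and Gr\"onwall's inequality proves the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\textbf{Step 1: the solution is bounded.} Let $\Lambda_T=Q+(1+|\Omega|)\sup_{t\le T}\|\omega\|_\infty$. The maximum principle for \eqref{vort}, together with \eqref{interp} for small $\epsilon$, gives
\[
\Lambda_T\le C\Big(\|\omega(0)\|_\infty+\sup_{t\le T}\|u\|_2\Big).
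\]
By Lemma \ref{lem:energy}, $\Lambda_T^2\le C_{u(0)}+CQ\Lambda_T^{3/2}(\log\Lambda_T)^{1/2}$. Hence $\Lambda_T$ is bounded uniformly in $T$.

\medskip\noindent
\textbf{Step 2: removing the initial data.} Let $m=\limsup_{t\to\infty}\|u\|_\infty$, so that $cQ\le m<\infty$. For large $t$ the function $w=(|\omega|-2m\|\beta\|_\infty)_+$ vanishes on the walls and satisfies $\frac d{dt}\|w\|_2^2\le-2\|\nabla w\|_2^2$. It tends to zero in $L^2$ and, being bounded, in every $L^r$ with $r<\infty$. Thus there is $C_1=C_1(\Omega,\alpha)$ such that $\Lambda=C_1m$ satisfies the hypothesis of Lemma \ref{lem:energy} on some interval $[t_0,\infty)$. Using \eqref{interp} once more,
\[
\Lambda^2\le C\limsup_{t\to\infty}\|u\|_2^2\le CQ\Lambda^{3/2}(\log\Lambda)^{1/2}.
\]
Therefore $\Lambda\le CQ^2\log Q$, and the lemma gives $\langle G\rangle\le CQ^3(\log Q)^2$. \qed

\begin{remark}\label{rem:flat}
Between flat walls, integrating the first component of \eqref{NS} gives $|G|\le C\nu\D(u)^{1/2}$. Together with the time average of \eqref{energy} this implies $f\le C/\Rey$.
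\end{remark}

\section{Estimates near a cellular flow}\label{sec:cell}

Fix $\ell>2$ and a smooth, even, $\ell$-periodic function $h$ such that
\begin{equation}\label{h}
h=\tfrac12\ \text{ on }[-1,1],\qquad h\text{ is nondecreasing and not constant on }[0,\ell/2].
\end{equation}
We may take $h-\frac12$ as small as we like in any $C^m$. From now on $\Omega=\{|y|<h(x)\}$ and $\Gamma=2\ell$. We set
\[
\Omega_\pm=\Omega\cap\{0<\pm x<\ell\},\qquad \sigma=\pm1\text{ in }\Omega_\pm,\qquad P=(\ell/2,0),\qquad R(x,y)=(x+\ell,-y).
\]
A function $\varphi$ is called \emph{antisymmetric} if $\varphi\circ R=-\varphi$, and $X$ is the space of antisymmetric functions in $H_0^1(\Omega)$.

The cellular flow $u_0$ has the stream function $\psi_0\in X$ defined by $-\Delta\psi_0=\sigma$. It lies in $W^{2,r}(\Omega)$ for all $r<\infty$, is odd in $x$ and even about $x=\ell/2$, and is positive in $\Omega_+$. Its zero set consists of the walls and the two \emph{separatrices} $x=0$ and $x=\ell$, which meet the walls in four \emph{corners}. Away from the corners $\psi_0$ is smooth in $\overline{\Omega_+}$ and in $\overline{\Omega_-}$, and by Hopf's lemma $\nabla\psi_0\ne0$ on its zero set.

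In the flat part $|x|\le1$ let $d=\frac12-|y|$. Then
\begin{equation}\label{log}
|\psi_0|\ge\tfrac14|x|\,d\,\log\frac1{x^2+d^2}\qquad\text{if }x^2+d^2<1 .
\end{equation}
Indeed, measure $d$ from one of the two walls. In the quarter disc $\{x,d>0,\ x^2+d^2<1\}$ the right-hand side has zero boundary values and Laplacian $-2xd/(x^2+d^2)\ge-1$, so it is a subsolution.

For $\varphi\in H^1_0(\Omega)$ put $m_\varphi(y)=\max_{|x|\le1}|\varphi(x,y)|$. We have $m_\varphi^2\le\|\varphi\|^2+2\|\varphi\|\|\partial_x\varphi\|$ with norms in $L^2_x(-1,1)$. Hardy's inequality therefore gives
\begin{equation}\label{hardy}
\int_{-1/2}^{1/2}\frac{m_\varphi^2}{d}\,dy\le C\|\nabla\varphi\|_2^2 .
\end{equation}

\subsection{Estimate for the separatrices}

A perturbation of $\psi_0$ moves the separatrices, and the displaced vorticity perturbs $\psi_0$ again. We show that this feedback is contracting. Let $a(y)=\partial_x\psi_0(0,y)>0$.

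\begin{lemma}\label{lem:pin}
There is $k_0<1$ such that
\[
N(\varphi):=4\int_{-1/2}^{1/2}\frac{\varphi(0,y)^2}{a(y)}\,dy\le k_0\|\nabla\varphi\|_2^2\qquad\text{for all }\varphi\in X .
\]
\end{lemma}

\begin{proof}
By \eqref{log}, $a\ge\frac12d\log\frac1d$. By \eqref{hardy} and the compactness of the trace, $N$ is weakly sequentially continuous on $X$. It is thus enough to prove $N(\varphi)<\|\nabla\varphi\|_2^2$ whenever $N(\varphi)>0$.

Both forms split according to parity in $x$ and in $y$, and $N$ vanishes on functions odd in $x$. So let $\varphi$ be even in $x$, and even or odd in $y$. Then $\|\nabla\varphi\|_2^2=4\int_D|\nabla\varphi|^2$, where $D=\Omega\cap\{0<x<\ell/2\}$.

We use Picone's identity. Let $w>0$ be harmonic in a domain $D'\subset D$, with $-\partial_xw=1$ on the side $\{x=0\}$. Suppose that on each other side either $\varphi=0$ or $\partial_nw=0$. Integrating $|\nabla\varphi|^2=w^2|\nabla(\varphi/w)|^2+\nabla w\cdot\nabla(\varphi^2/w)$ gives
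\begin{equation}\label{picone}
\int_{D'}|\nabla\varphi|^2\ge\int_{\partial D'\cap\{x=0\}}\frac{\varphi^2}{w}\,dy+\int_{D'}w^2|\nabla(\varphi/w)|^2 .
\end{equation}
This holds first for smooth $\varphi$ vanishing near the Dirichlet sides, and then in general by Fatou's lemma.

If $\varphi$ is even in $y$, antisymmetry forces $\varphi=0$ on $x=\ell/2$. Take $D'=D$ and $w=\partial_x\psi_0$. This function is harmonic in $D$ and continuous in $\overline D$. On $x=0$ it satisfies $w=a$ and $-\partial_xw=1$, on $x=\ell/2$ it vanishes, and on the walls $w=h'|\partial_y\psi_0|\ge0$. Hence $w>0$ in $D$. By \eqref{h} and Hopf's lemma, $w$ is positive on part of the walls, so $\varphi$ is not a multiple of $w$. The last term in \eqref{picone} is then positive, as required.

If $\varphi$ is odd in $y$, take $D'=(0,1)\times(0,\frac12)$. Let $w$ vanish on $y=0$ and $y=\frac12$ and satisfy $\partial_xw=0$ on $x=1$. In Appendix \ref{app:series} we check that $w(0,y)<a(y)$. Now \eqref{picone}, used in $D'$ and in its mirror image, gives the claim.
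\end{proof}

For $\varphi\in X$ small in $C^1(\overline\Omega)$, let $U_+$ be the component of $\{\psi_0+\varphi>0\}$ that contains $P$, let $U_-=R(U_+)$, and let
\[
E=\Omega\setminus\big((U_+\cap\Omega_+)\cup(U_-\cap\Omega_-)\big).
\]
The set $E$ may contain small additional eddies at the corners, whose vorticity is only known to be bounded. The logarithm in \eqref{log} makes them harmless.

\begin{lemma}\label{lem:contr}
Let $k_1=(1+k_0)/2$, $M\ge2$ and $\mu>0$. There is $\delta>0$ such that the following holds whenever $\varphi\in X\cap C^1(\overline\Omega)$ and $\|\varphi\|_{C^1}\le\delta$. The set $U_+$ does not meet $\{x=-\ell/2\}$, and $M|E|^{1/8}\le\mu/2$. If $F$ vanishes outside $E$, $|F|\le M$ in $\Omega$, and $|F|\le2$ in $U_+\cup U_-$, then
\[
\int_\Omega|F\chi|\le k_1\|\nabla\varphi\|_2\|\nabla\chi\|_2\qquad\text{for all }\chi\in X .
\]
\end{lemma}

\begin{proof}
We choose small numbers $\epsilon$, $\rho$, $\rho'\le\rho$ and $\delta$, in this order. On the connected set $\Omega\cap\{\rho'\le x\le\ell-\rho'\}$ we have $\psi_0\ge c_{\rho'}\operatorname{dist}(\cdot,\partial\Omega)$. For small $\delta$ this set lies in $U_+$, and its image under $R$ lies in $U_-$. So $E$ lies within distance $\rho'$ of the separatrices, which proves the first two assertions. By symmetry it suffices to estimate the integral over $|x|\le\rho'$ and to double the result.

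Consider first a horizontal line with $d<\rho$. By \eqref{log}, $\psi_0+\varphi$ has the sign of $x$ where
\[
\frac{2m_\varphi(y)}{d\,\log(1/2\rho)}<|x|\le\rho' .
\]
Such points are joined to $x=\pm\rho'$ by a segment on which the sign does not change, so they are not in $E$. By \eqref{hardy}, these lines contribute at most
\[
\frac{4M}{\log(1/2\rho)}\int\frac{m_\varphi m_\chi}{d}\,dy\le\frac{CM}{\log(1/2\rho)}\|\nabla\varphi\|_2\|\nabla\chi\|_2 .
\]

For $d\ge\rho$ and $|x|\le\rho'$ we have $\partial_x(\psi_0+\varphi)>0$ and $|\psi_0|\ge(1-\epsilon)a(y)|x|$, provided $\rho'$ and $\delta$ are small. On such a line $\psi_0+\varphi$ has a single zero $x_*$, with $U_+$ to its right and $U_-$ to its left. Thus $F$ vanishes except between $0$ and $x_*$, where $|F|\le2$. Put
\[
\hat\varphi(y)=|\varphi(0,y)|+\sqrt{\rho'}\,\|\partial_x\varphi(\cdot,y)\|_{L^2(-1,1)}\ \ge\ \max_{|x|\le\rho'}|\varphi(x,y)|,
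\]
and define $\hat\chi$ likewise. Then $(1-\epsilon)a|x_*|\le\hat\varphi$. By Lemma \ref{lem:pin}, these lines contribute at most
\[
\frac2{1-\epsilon}\int_{d\ge\rho}\frac{\hat\varphi\hat\chi}{a}\,dy\le\frac2{1-\epsilon}\Big(\frac{\sqrt{k_0}}2+C_\rho\sqrt{\rho'}\Big)^2\|\nabla\varphi\|_2\|\nabla\chi\|_2 .
\]
Twice the sum of the two constants is as close to $k_0$ as we wish.
\end{proof}

\subsection{Scalars inside the cells}

The next lemma is a form of the Prandtl-Batchelor principle.

\begin{lemma}\label{lem:PB}
Let $\theta_j$ be uniformly bounded scalars carried by $(\psi_j,\nu_j)$. Suppose that $\nu_j\to0$ and $\psi_j\to\psi$ in $C^1(\overline\Omega)$, where $\psi\in W^{2,8}\cap H^1_0$. Let $U\ni P$ be a component of $\{\psi>0\}$ which does not meet $\{x=-\ell/2\}$. Then $\theta_j-\theta_j(P)\to0$ locally uniformly in $U$.
\end{lemma}

\begin{proof}
Test the equation with $\theta_jg(\psi_j)^2$, where $g$ vanishes near $0$. The transport term drops out, and we find that $\theta_j$ is bounded in $H^1_{\rm loc}(U)$. By the maximum principle, the oscillation of $\theta_j$ on a disc $B_\rho$ is at most its oscillation on any larger concentric circle. Integrating over these circles gives Lebesgue's inequality
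\[
\big(\operatorname{osc}_{B_\rho}\theta_j\big)^2\log\frac{\rho_0}{\rho}\le C\int_{B_{\rho_0}}|\nabla\theta_j|^2 .
\]
So every subsequence has a further one that converges locally uniformly to some $\theta\in C(U)\cap H^1_{\rm loc}(U)$. The limit satisfies $u\cdot\nabla\theta=0$. Using $\psi$ as a local coordinate, we see that $\theta$ is constant along regular level curves.

The critical values of a function in $W^{2,r}_{\rm loc}(\R^2)$ with $r>2$ form a null set \cite{DeP}. Let $\epsilon\in(0,\psi(P))$ be a regular value, and let $V_\epsilon$ be the component of $\{\psi>\epsilon\}$ containing $P$. Its closure lies in $U$, hence in the simply connected set $\Omega\setminus\{x=-\ell/2\}$. Its outer boundary is a $C^1$ Jordan curve, on which $\theta_j$ converges uniformly to a constant. By the maximum principle the same holds inside the curve. The sets $V_\epsilon$ exhaust $U$.
\end{proof}

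\subsection{Scalars in the boundary layer}

Fix $q>0$. We call a sequence $(\psi_j,\nu_j)$ \emph{$q$-admissible} if the $\psi_j$ are antisymmetric and
\[
\nu_j\to0,\qquad \psi_j\to\psi_0\ \text{ in }W^{2,8}(\Omega),\qquad \psi_j=\pm\tfrac12q\sqrt{\nu_j}\ \text{ on }\gamma^\pm .
\]
Integrate $\Delta\psi_j$ against the truncation of $\psi_j$ at the levels $\pm\epsilon$, over $\Omega$ or over its intersection with a disc $B_\rho$ centred at a corner. For large $j$ this gives
\begin{equation}\label{coarea}
\int_{\{|\psi_j|<\epsilon\}}|\nabla\psi_j|^2\le C\epsilon,\qquad
\int_{B_\rho\cap\{|\psi_j|<\epsilon\}}|\nabla\psi_j|^2\le C\epsilon\rho,
\end{equation}
with $C$ depending only on $\Omega$.

The corners divide the zero set of $\psi_0$ into six arcs: the separatrices $S_0$ and $S_\ell$, and the top and bottom walls $T_\pm$ and $W_\pm$ of $\Omega_\pm$. We parametrize each arc in the direction of $u_0$ by $s$, where $ds$ is $|u_0|$ times arc length, and we extend $s$ constantly along normals. The arcs $T_+,S_0,W_+,S_\ell$ follow one another and form the loop $L=\partial\Omega_+$, of total $s$-length $\int_{\Omega_+}(-\Delta\psi_0)=|\Omega_+|$. The arc $T_-$ also flows into $S_0$, and we call their concatenation $L'$.

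The stretched variable
\[
\xi=\xi_j=\frac{\psi_j}{\sqrt{\nu_j}}-\frac q2
\]
equals $0$ on $\gamma^+$ and $-q$ on $\gamma^-$, and the jet is the set $-q<\xi<0$. Near a compact part of an arc $e$, the pair $(s,\xi_j)$ is a $C^1$ coordinate system for large $j$, and for bounded $\xi$
\begin{equation}\label{jac}
dx\,dy=(1+o(1))\sqrt{\nu_j}\,|u_0|^{-2}\,ds\,d\xi .
\end{equation}
In the limit $\xi$ ranges over an interval $I_e$. This is $\R$ for the separatrices, $(0,\infty)$ for $T_+$, $(-\infty,0)$ for $T_-$, $(-q,\infty)$ for $W_+$, and $(-\infty,-q)$ for $W_-$.

\begin{lemma}\label{lem:BL}
Let $\theta_j$ be uniformly bounded scalars carried by a $q$-admissible sequence. Pass to a subsequence such that $\theta_j(P)\to\theta_*$ and $\theta_j\to\Theta(s,\xi)$ locally weakly-$*$ on each $e\times I_e$. Then:
\begin{enumerate}
\item[(a)] $\partial_s\Theta=\partial_\xi^2\Theta$ on $S_0\times\R$, on $L\times(0,\infty)$ and on $L'\times(-q,0)$.
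\item[(b)] If $g\in C_c^\infty(0,\infty)$ and $\int g=1$, then $\theta_*$ is the mean over $L$ of $\int\Theta g\,d\xi$.
\item[(c)] If $\limsup\sqrt{\nu_j}\,\|\nabla\theta_j\|_2^2\le K$, and all $\theta_j$ equal the same function $\theta^+$ on $\gamma^+$, then
\[
\sum_e\iint|\partial_\xi\Theta|^2\le K,\qquad \int_{T_\pm}|\Theta(s,\xi)-\theta^+(s)|^2\,ds\le K|\xi|\quad\text{for a.e. }\xi\in I_{T_\pm}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in C_c(\R)$, and let $\chi\in C^2(\overline\Omega)$ be constant near each corner. We have $u_0\cdot\nabla\chi=|u_0|^2\partial_s\chi$ on the arcs. Using \eqref{jac} away from the corners and \eqref{coarea} near them, we obtain
\begin{equation}\label{limits}
\begin{aligned}
\nu_j^{-1/2}\int_\Omega\theta_j\,\chi\,g(\xi_j)|\nabla\psi_j|^2&\to\sum_e\iint\Theta\chi g\,ds\,d\xi,\\
\nu_j^{-1/2}\int_\Omega\theta_j\,g(\xi_j)\,u_j\cdot\nabla\chi&\to\sum_e\iint\Theta g\,\partial_s\chi\,ds\,d\xi .
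\end{aligned}
\end{equation}

\emph{Argument for (a).} Let $g$ be smooth, and suppose that $g$ vanishes near $0$ and $-q$, or that $\chi$ vanishes near the walls. Testing with $\nu_j^{-1/2}\chi g(\xi_j)$ gives
\[
0=\int_\Omega\theta_j\Big[\nu_j^{-1/2}\big(g\,u_j\cdot\nabla\chi+\chi g''|\nabla\psi_j|^2\big)+g'\big(2\nabla\chi\cdot\nabla\psi_j+\chi\Delta\psi_j\big)+\nu_j^{1/2}g\,\Delta\chi\Big].
\]
The last two terms vanish in the limit, since the measure of their support tends to zero. Hence $\sum_e\iint\Theta(g\,\partial_s\chi+\chi g'')=0$. Taking $\chi$ supported near an interior piece of $S_0$ gives the first claim. If $g$ is supported in $(0,\infty)$, only the arcs of $L$ contribute. If $g$ is supported in $(-q,0)$, only $T_-$ and $S_0$ contribute near the corner $(0,\frac12)$. Finally, functions of $s$ that are constant near the corners are dense in $W^{1,1}$, and $\Theta$ is bounded. So the equation holds across the corners.

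\emph{Argument for (b).} Let $\tilde g''=g$ with $\tilde g=0$ on $(-\infty,0]$. Testing with $\tilde g(\xi_j)$ gives
\[
\nu_j^{-1/2}\int_\Omega\theta_j\,g(\xi_j)|\nabla\psi_j|^2=-\int_\Omega\theta_j\,\tilde g'(\xi_j)\Delta\psi_j .
\]
Here $\tilde g'(\xi_j)\to\mathbf 1_{\Omega_+}$ almost everywhere, so the right-hand side tends to $\theta_*|\Omega_+|$ by Lemma \ref{lem:PB}. On the left we use \eqref{limits}.

\emph{Argument for (c).} For bounded $\xi$ and away from the corners, $|\partial_\xi\theta_j|\le(1+o(1))\sqrt{\nu_j}\,|u_0|^{-1}|\nabla\theta_j|$. Both claims follow from \eqref{jac}, integration in $\xi$ from the wall, and weak lower semicontinuity.
\end{proof}

\subsection{The vorticity of the cells}

Fix a nonzero $b\in C_c^\infty\big((-\frac58,-\frac38)\big)$. We regard it as a function on $\partial\Omega$, supported in the flat part of $T_-$. For $A>0$ define
\[
\bar\alpha=\alpha_0+A\,(b^2+b^2\circ R),\qquad \bar\beta=2(\bar\alpha+\kappa).
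\]
On $T_-$ we have $\partial_n\psi_0>0$. The added friction therefore creates positive vorticity there, and the jet carries it to the edge of $\Omega_+$. We now show that this more than sustains the cells if the jet is wide, and fails to sustain them if it is narrow.

\begin{proposition}\label{prop:sign}
There exist $A>0$ and $0<q_0<q_1$ with the following property. Let $\omega_j$ be the scalars with boundary values $\bar\beta\,\partial_n\psi_j$ carried by a $q$-admissible sequence. Then
\[
\limsup_j\omega_j(P)<1\quad\text{if }q=q_0,\qquad\qquad \liminf_j\omega_j(P)>1\quad\text{if }q=q_1 .
\]
\end{proposition}

\begin{proof}
We pass to subsequences as in Lemma \ref{lem:BL} without further mention. In Steps 1 to 3 we assume $q\ge2$, and the constants do not depend on $q$, on $A$ or on the sequence.

\medskip\noindent
\textbf{Step 1: the patch reaches the cell.} Let $\theta_j\ge0$ be the scalar with boundary values $b^2$. Extend $b^2$ smoothly to a small neighbourhood of its support, and take $Z=b^2g(\xi_j)$ in \eqref{bg}, where $g\in C_c^\infty(-1,1)$ and $g(0)=1$. The support of $Z$ has measure $O(\sqrt{\nu_j})$, and $u_j\cdot\nabla Z=g\,u_j\cdot\nabla b^2$ is bounded. So Lemma \ref{lem:BL}(c) applies with $K\le C$. It shows that $\Theta\ge c$ at some point of a fixed compact subset of $T_-\times(-1,0)$.

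By (a), $\Theta$ is a nonnegative solution of the heat equation in
\[
\big(L'\times(-1,0)\big)\cup\big(S_0\times(-1,1)\big),
\]
and $S_0$ comes after $T_-$ in the time variable $s$. A chain of parabolic Harnack inequalities gives $\Theta\ge c$ on a fixed rectangle in $S_0\times(0,1)$. By (b),
\[
\liminf_j\theta_j(P)\ge c_1>0 .
\]

\medskip\noindent
\textbf{Step 2: a wide jet shields the cell from the other wall.} Let $\theta_j'$ be the scalar equal to $0$ on $\gamma^+$ and to $1$ on $\gamma^-$, with limit $\Theta'$. Take $Z=\min\{1,\max\{0,-\xi_j/q\}\}$ in \eqref{bg}. Then $u_j\cdot\nabla Z=0$, and by \eqref{coarea} we may take $K=C/q$. Let $m(s)=\int\Theta'g\,d\xi$ with $g\in C_c^\infty(0,1)$ and $\int g=1$. By (a) and (c), $\partial_sm=-\int g'\partial_\xi\Theta'\,d\xi$ has norm at most $C\sqrt K$ in $L^2(L)$, and $m$ has norm at most $C\sqrt K$ in $L^2(T_+)$. Hence $|m|\le C\sqrt K$ on $L$, and by (b)
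\[
\limsup_j\theta_j'(P)\le Cq^{-1/2}.
\]

\medskip\noindent
\textbf{Step 3: choice of $q_1$ and $A$.} For large $j$ we have $|\partial_n\psi_j|\le C$, and $\partial_n\psi_j\ge c$ on the support of $b$. The maximum principle gives $\omega_j\ge-C+cA\theta_j-CA\theta_j'$. Thus
\[
\liminf_j\omega_j(P)\ge-C+A\,(c\,c_1-Cq^{-1/2}).
\]
We fix $q_1$ so that the bracket is positive, and then $A$ so that the right-hand side exceeds $1$.

\medskip\noindent
\textbf{Step 4: choice of $q_0$.} Now let $q\le1$. Put $Z_j=\zeta(y)g(\psi_j/\sqrt{\nu_j})$, where $\zeta$ is smooth with $\zeta=\pm\frac12$ for $\pm y\ge\frac14$, and $g\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $Z_j=\pm\frac12$ near $\gamma^\pm$. We may use $\chi=\psi_j-q\sqrt{\nu_j}Z_j$ in \eqref{weak}, and get
\begin{equation}\label{step4}
\int_\Omega\nabla\omega_j\cdot\nabla\psi_j=-q\sqrt{\nu_j}\int_\Omega\omega_j\big(\Delta Z_j+\nu_j^{-1}u_j\cdot\nabla Z_j\big).
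\end{equation}
By \eqref{coarea}, $\|\Delta Z_j\|_1\le C\nu_j^{-1/2}$. The function $u_j\cdot\nabla Z_j$ is bounded and supported in $\{|y|\le\frac14,\ |\psi_j|\le2\sqrt{\nu_j}\}$. This set stays away from the corners, so its measure is at most $C\sqrt{\nu_j}$. Hence the right-hand side of \eqref{step4} is at most $C_Aq$.

Let $\omega_j(P)\to\omega_*$. By Lemma \ref{lem:PB} and antisymmetry, $\omega_j\to\omega_*\sigma$ almost everywhere. The left-hand side of \eqref{step4} equals $\int_{\partial\Omega}\bar\beta(\partial_n\psi_j)^2-\int_\Omega\omega_j\Delta\psi_j$. By \eqref{D}, its limit is
\[
\int_{\partial\Omega}\bar\beta(\partial_n\psi_0)^2+\omega_*|\Omega|\ \ge\ 2\|\mathbb Du_0\|_2^2+(\omega_*-1)|\Omega| .
\]
Since $u_0$ is not constant, $\|\mathbb Du_0\|_2>0$. Thus $\omega_*<1$ if $q=q_0$ is small.
\end{proof}

\subsection{Replacing friction by roughness}

From now on $A$ is fixed. We imitate the friction $\bar\alpha$ by ripples on a wall with friction $\alpha_0$. It is convenient to create them by a conformal map, because the steady vorticity equation is conformally invariant. The following lemma is proved in Appendix \ref{app:conf}.

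\begin{lemma}\label{lem:conf}
For small $\varepsilon>0$ there is a conformal map $\Phi$, smooth up to the boundary, from $\Omega$ onto a smooth periodic channel $\Omega^\varepsilon$, such that $\|\Phi'-1\|_\infty\le C\varepsilon^{1/2}$. The function $\lambda=\log|\Phi'|$ satisfies $\lambda\circ R=\lambda$ and
\[
\lambda=(A\varepsilon)^{1/2}\,b\cos\frac x\varepsilon,\qquad \partial_n\lambda=\frac\lambda\varepsilon+O(\varepsilon^{1/2})\qquad\text{on }\gamma^+ .
\]
\end{lemma}

The curvature of $\partial\Omega^\varepsilon$ is $e^{-\lambda}(\kappa-\partial_n\lambda)$. Composing $\psi$ and $\omega$ with $\Phi$, the steady problem \eqref{vort} in $\Omega^\varepsilon$ with friction $\alpha_0$ becomes
\begin{equation}\label{system}
-\Delta\psi=J\omega,\quad u\cdot\nabla\omega=\nu\Delta\omega\ \text{ in }\Omega,\qquad
\psi=\pm\tfrac Q2,\quad\omega=(\bar\beta+r)\,\partial_n\psi\ \text{ on }\gamma^\pm,
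\end{equation}
where still $u=(\partial_y\psi,-\partial_x\psi)$, and
\[
J=e^{2\lambda},\qquad \bar\beta+r=2\alpha_0e^{-\lambda}+2e^{-2\lambda}(\kappa-\partial_n\lambda).
\]
When the exponential is expanded, the term $4\lambda\partial_n\lambda$ produces the additional friction contained in $\bar\beta$. We find $J=1+O(\varepsilon^{1/2})$, $r\circ R=r$ and, on $\gamma^+$,
\begin{equation}\label{r}
r=r_0+O(\varepsilon^{1/2}),\qquad r_0=-2\Big(\frac A\varepsilon\Big)^{1/2}b\cos\frac x\varepsilon+2Ab^2\cos\frac{2x}\varepsilon .
\end{equation}
The remainder $r$ is large, but it oscillates, and its effect stays in the boundary layer.

\begin{lemma}\label{lem:osc}
There are $\mu_0,C>0$, independent of $\varepsilon$, with the following property. Let $\nu_j\to0$. Let $\psi_j$ be antisymmetric and constant on each wall, with $\sup_j\|\Delta\psi_j\|_\infty<\infty$. Suppose that $\psi_j\to\psi$ in $C^1(\overline\Omega)$ and $\|\psi-\psi_0\|_{W^{2,8}}\le\mu_0$. Then the scalars $\theta_j$ with boundary values $r\,\partial_n\psi_j$ carried by $(\psi_j,\nu_j)$ satisfy
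\[
\limsup_j\|\theta_j\|_8\le C\varepsilon^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $v(x)=\partial_y\psi(x,\frac12)$ for $x\in I=[-\frac78,-\frac18]$. If $\mu_0$ is small, then $v\ge c$ and $\|v\|_{C^{3/4}}\le C$. Near this part of $\gamma^+$ we use the coordinates $x$ and $z=(\psi_j|_{\gamma^+}-\psi_j)/\sqrt{\nu_j}\ge0$. For any smooth $w(x,z)$, uniformly for bounded $z$,
\begin{equation}\label{op}
(u_j\cdot\nabla-\nu_j\Delta)w=v\,\partial_xw-v^2\partial_z^2w+o(1).
\end{equation}

\emph{Two caloric functions.} Since $v\in C^{3/4}$, the integral of $r_0v^2$ over any subinterval of $I$ is $O(\varepsilon^{-1/2}\varepsilon^{3/4})=O(\varepsilon^{1/4})$. Choose $m\in C_c^\infty\big((-\frac58,-\frac38)\big)$ with $|m-r_0v|\le\varepsilon$. Let $\tilde v$ be smooth and uniformly close to $v$, and let $s(x)=\int_{-7/8}^x\tilde v$. Then the primitive of $m$ with respect to $s$ is $O(\varepsilon^{1/4})$.

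Let $Y$ and $V$ be the bounded solutions of $\partial_s=\partial_z^2$ in $\{s>0,\ z>0\}$ with zero initial data and the following boundary data. For $Y$ we take $m$. For $V$ we take a fixed smooth function of $s$ with values in $[0,1]$, equal to $0$ near $s=0$ and to $1$ for $s\ge\frac12s(-\frac34)$. Let $\mathcal B=(-\frac34,-\frac14)\times[0,1)$. Every point outside $\mathcal B$ has a fixed distance from the support of the boundary data of $Y$. One integration by parts in the Poisson formula therefore gives
\[
|Y|\le C\varepsilon^{1/4}\quad\text{in }(I\times[0,\infty))\setminus\mathcal B .
\]
There are constants $c_0>0$ and $z_0>1$, independent of $\varepsilon$ and $\tilde v$, such that $V\ge2c_0$ on $\overline{\mathcal B}$ and $V\le c_0$ on $I\times\{z_0\}$. By the maximum principle for $\partial_sY$ and $\partial_sV$, the derivatives $\partial_z^2Y$ and $\partial_z^2V$ stay bounded as $\tilde v\to v$.

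\emph{Comparison.} The $\theta_j$ are antisymmetric and bounded by some $C_\varepsilon$. Let $\Sigma_j$ be the supremum of $|\theta_j|$ in $\Omega\setminus(\mathcal B\cup R\mathcal B)$. Take a smooth nondecreasing $\chi(x)$ with $\chi=0$ for $x\le-\frac14$ and $\chi(-\frac18)=1$, and put
\[
w^\pm=\pm Y+\Sigma_j\,(1+c_0-V+\chi)+C_2\varepsilon^{1/4}(2+x).
\]
If $C_2$ is a large constant and $j$ is large, then $w^\pm\ge\pm\theta_j$ on the boundary of $I\times[0,z_0]$. On the wall this follows from \eqref{r}, and on the three other sides $w^\pm\ge\Sigma_j$. By \eqref{op},
\[
(u_j\cdot\nabla-\nu_j\Delta)w^\pm\ge v(\tilde v-v)\,\partial_z^2(\pm Y-\Sigma_jV)+C_2\varepsilon^{1/4}v+o(1).
\]
This is positive if we first take $\tilde v$ close enough to $v$ and then $j$ large. Hence $\pm\theta_j\le w^\pm$ in $I\times[0,z_0]$. In particular
\[
|\theta_j|\le(1-c_0)\Sigma_j+C\varepsilon^{1/4}\quad\text{on }\Omega\cap\partial\mathcal B .
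\]
On the walls outside $\mathcal B\cup R\mathcal B$ we have $|\theta_j|\le C\varepsilon^{1/2}$. The maximum principle now gives $\Sigma_j\le(1-c_0)\Sigma_j+C\varepsilon^{1/4}$, that is $\Sigma_j\le C\varepsilon^{1/4}$. As the area of $\mathcal B$ in $\Omega$ is $O(\sqrt{\nu_j})$, the lemma follows.
\end{proof}

\section{Steady flows with large friction factor}

\subsection{The fixed point problem}

We solve \eqref{system} at a given large $\Rey$. The width $q$ of the jet is an unknown, which we adjust so that the cells have vorticity $\pm1$. For $q\in[q_0,q_1]$ and $\varphi\in X\cap W^{2,8}$ set
\[
\nu=\frac{q^2}{\Rey^2},\qquad Q=\frac{q^2}{\Rey}=q\sqrt\nu,\qquad \psi=\psi_0+QH+\varphi,
\]
where $H$ is the harmonic function equal to $\pm\frac12$ on $\gamma^\pm$. Let $\bar\omega$ and $\tilde\omega$ be the scalars carried by $(\psi,\nu)$ with boundary values $\bar\beta\,\partial_n\psi$ and $r\,\partial_n\psi$. Both are antisymmetric. Write $\omega_P=\bar\omega(P)$. We define $\mathcal T(\varphi,q)=(\varphi',q')$, where $\varphi'\in X$ solves
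\begin{equation}\label{map}
-\Delta\varphi'=F+(J-1)\bar\omega+J\tilde\omega,\qquad F=\frac{\bar\omega-\omega_P\sigma}{\max\{1,|\omega_P|\}},
\end{equation}
and $q'$ is the point of $[q_0,q_1]$ nearest to $q+1-\omega_P$. The parameters are chosen in the following order.

\begin{enumerate}
\item By Proposition \ref{prop:sign} and a contradiction argument, there is $\mu>0$ such that $\|\Delta\varphi\|_8\le\mu$ and $\Rey\ge1/\mu$ imply
\begin{equation}\label{signs}
\omega_P<1\ \text{ if }q=q_0,\qquad\omega_P>1\ \text{ if }q=q_1 .
\end{equation}
Decreasing $\mu$, we may assume that they also imply $\|\varphi\|_{W^{2,8}}\le\mu_0$, $\|\nabla\psi\|_\infty\le\|\nabla\psi_0\|_\infty+1$ and $\|\nabla\psi\|_2\ge\frac12\|\nabla\psi_0\|_2$.
\item By the maximum principle, $|\bar\omega|$ and $|F|$ are then bounded by a constant $M\ge2$ independent of $\varepsilon$. Let $\delta$ be given by Lemma \ref{lem:contr} for these $M$ and $\mu$.
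\item By interpolation there is $\eta>0$ such that $\|\nabla\varphi\|_2\le\eta$ and $\|\Delta\varphi\|_8\le\mu$ imply $\|\varphi\|_{C^1}\le\delta$.
\item The number $\varepsilon$ is taken small in terms of $\mu$ and $\eta$, as specified below. By the maximum principle, the right-hand side of \eqref{map} is then bounded by a constant $M_\varepsilon$.
\end{enumerate}
The set
\[
\mathcal K=\{\varphi\in X\ |\ \|\nabla\varphi\|_2\le\eta,\ \|\Delta\varphi\|_8\le\mu,\ \|\Delta\varphi\|_\infty\le M_\varepsilon\}
\]
is convex and compact in $C^1(\overline\Omega)$.

\begin{lemma}\label{lem:inv}
For every sufficiently small $\varepsilon$ there is $\Rey_0$ such that, for $\Rey\ge\Rey_0$, $\mathcal T$ is a continuous map of $\mathcal K\times[q_0,q_1]$ into itself.
\end{lemma}

\begin{proof}
At fixed $\Rey$, the scalars $\bar\omega$ and $\tilde\omega$ are bounded in $H^1\cap L^\infty$ and locally equicontinuous. By uniqueness they depend continuously on $(\varphi,q)$, both in $L^8$ and locally uniformly. So $\mathcal T$ is continuous. The bound $\|\Delta\varphi'\|_\infty\le M_\varepsilon$ holds by construction.

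Suppose that one of the two other bounds fails along a sequence $(\varphi_j,q_j)$ with $\Rey_j\to\infty$. We may assume that $\varphi_j\to\varphi\in\mathcal K$ in $C^1$, that $\bar\omega_j(P)\to\omega_*$, and that $F_j\to F$ weakly-$*$ in $L^\infty$. Then $\psi_j\to\psi_0+\varphi$ in $C^1$. Let $U_\pm$ and $E$ be the sets associated with $\varphi$. By Lemma \ref{lem:PB} and antisymmetry, $\bar\omega_j\to\pm\omega_*$ in $U_\pm$. Thus $F_j\to0$ pointwise outside $E$, and $|F|\le2$ in $U_+\cup U_-$. Lemma \ref{lem:contr}, with $\chi=(-\Delta)^{-1}F\in X$, gives
\[
\limsup_j\|F_j\|_8\le\frac\mu2,\qquad \lim_j\|\nabla(-\Delta)^{-1}F_j\|_2=\|\nabla(-\Delta)^{-1}F\|_2\le k_1\eta .
\]
By Lemma \ref{lem:osc}, the other terms in \eqref{map} have $L^8$ norm at most $C\varepsilon^{1/4}+o(1)$. Therefore
\[
\limsup_j\|\Delta\varphi_j'\|_8\le\frac\mu2+C\varepsilon^{1/4},\qquad\limsup_j\|\nabla\varphi_j'\|_2\le k_1\eta+C\varepsilon^{1/4}.
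\]
This is a contradiction as soon as $C\varepsilon^{1/4}<\min\{\mu/2,(1-k_1)\eta\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Choose $h$ as in \eqref{h} with $\|h-\frac12\|_{C^1}\le\delta_0/2$. Fix $\varepsilon$ so small that Lemma \ref{lem:inv} holds and the walls of $\Omega^\varepsilon$ satisfy $\|h_\pm\mp\frac12\|_{C^1}\le\delta_0$. Let $\Rey\ge\Rey_0$.

By Schauder's theorem $\mathcal T$ has a fixed point $(\varphi,q)$. If $q=q_0$, then $q'=q$ forces $\omega_P\ge1$, and if $q=q_1$ it forces $\omega_P\le1$. Both contradict \eqref{signs}. Hence $q_0<q<q_1$, and so $\omega_P=1$. Equation \eqref{map} now reads
\[
-\Delta\psi=\sigma+(\bar\omega-\sigma)+(J-1)\bar\omega+J\tilde\omega=J(\bar\omega+\tilde\omega).
\]
Thus $\psi$ and $\omega=\bar\omega+\tilde\omega$ solve \eqref{system}. The function $\omega$ is H\"older continuous up to the boundary. Applying Schauder estimates to the two equations in turn shows that $\psi$ and $\omega$ are smooth.

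We transfer them to $\Omega^\varepsilon$, whose period we call $\Gamma_\varepsilon$. There they define a smooth divergence-free field $u$ with flux $Q$ which satisfies \eqref{BC} with $\alpha\equiv\alpha_0$. The periodic field $u\cdot\nabla u-\nu\Delta u$ has zero curl, so it equals $-\nabla p+Ge_1$ with a periodic $p$ and a constant $G$. Hence $u$ is a steady solution with Reynolds number $Q/\nu=\Rey$. By \eqref{energy},
\[
f=\frac G{Q^2}=\frac{\nu\,\D(u)}{\Gamma_\varepsilon Q^3}=\frac{\D(u)}{\Gamma_\varepsilon\,q^4}\,\Rey .
\]
Here $q\in[q_0,q_1]$, and $\D(u)\le C$ because $\psi$ is bounded in $W^{2,8}$. The Dirichlet integral is conformally invariant, so \eqref{korn} gives $\D(u)\ge c\|\nabla\psi\|_2^2\ge\frac c4\|\nabla\psi_0\|_2^2$. None of these constants depends on $\Rey$, and the first statement is proved.

For the last statement we take $h-\frac12$ small in $C^m$, keep the channel $\Omega$, and use $\alpha=\bar\alpha$. This is \eqref{system} with $J=1$ and $r=0$. The same argument applies, with $\tilde\omega=0$. \qed

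\section{Notation}
\begin{itemize}
\item $\|\cdot\|_r$ is the $L^r$ norm over the domain of the function, and $(-\Delta)^{-1}$ refers to zero boundary values.
\item $c$ and $C$ are positive constants that may change from line to line. They never depend on $\Rey$.
\item $u_j$ and $u_0$ are the velocity fields of the stream functions $\psi_j$ and $\psi_0$.
\end{itemize}

\section{Appendix}

\subsection{The comparison used in Lemma \ref{lem:pin}}\label{app:series}

Let $d=\frac12-y\in(0,\frac12)$. All sums are over odd $k\ge1$. The function $w$ is positive by the maximum principle, and it is given by
\[
w=\sum\frac2{k^2\pi^2}\,\frac{\cosh(2k\pi(1-x))}{\sinh(2k\pi)}\,\sin(2k\pi d).
\]
In the square $(0,1)\times(-\frac12,\frac12)$, $\psi_0$ dominates the solution of $-\Delta\phi=1$ with zero boundary values. Therefore
\[
a(y)\ge\partial_x\phi(0,y)=\sum\frac4{k^2\pi^2}\tanh\Big(\frac{k\pi}2\Big)\sin(k\pi d).
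\]
Let $S(d)=\sum4(k\pi)^{-2}\sin(k\pi d)$, so that $S'(d)=\frac2\pi\log\cot\frac{\pi d}2$. The derivative of $S(d)-\frac12S(2d)$ is
\[
\frac2\pi\log\frac{\tan(\pi d)}{\tan(\pi d/2)}\ge\frac2\pi\log2 .
\]
Using $|\sin t|\le|t|$ in the remainders, we find
\[
a(y)-w(0,y)\ge\frac{2\log2}\pi\,d-\frac{4d}\pi\sum\frac{\coth(2k\pi)-\tanh(k\pi/2)}k .
\]
The last sum is at most $\sum(2e^{-k\pi}+3e^{-4k\pi})<0.1$. Since $2\log2>0.4$, the right-hand side is positive.

\subsection{Proof of Lemma \ref{lem:conf}}\label{app:conf}

Let $d=\frac12-y$, and let $\chi(d)$ be a cut-off equal to $1$ near $0$ and to $0$ for $d\ge\frac14$. Let $\lambda_1$ be the real part of
\[
(A\varepsilon)^{1/2}\,\chi(d)\,\big(b(x)+i\,d\,b'(x)\big)\,e^{i(x+id)/\varepsilon}.
\]
Since $(\partial_x+i\partial_d)(b+idb')=idb''$ and $(d/\varepsilon)e^{-d/\varepsilon}\le1$, we have $|\Delta\lambda_1|\le C\varepsilon^{1/2}$. Let $\lambda$ be the harmonic function with the boundary values of $\lambda_1+\lambda_1\circ R$. It differs from this sum by $O(\varepsilon^{1/2})$ in $C^1(\overline\Omega)$. This gives the stated formulas on $\gamma^+$, as well as $\lambda\circ R=\lambda$ and $|\lambda|\le C\varepsilon^{1/2}$.

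The integrals of $\partial_n\lambda$ over the two walls add up to zero, and by symmetry they are equal. So both vanish, and $\lambda$ has a periodic harmonic conjugate $\lambda^*$. Integrating $|\nabla\lambda^*|=|\nabla\lambda|$ along $y=0$ and then vertically shows that $\lambda^*$ oscillates by $O(\varepsilon^{1/2})$. We fix its additive constant so that $\lambda^*=O(\varepsilon^{1/2})$ and $\Gamma_\varepsilon=\int_0^\Gamma e^{\lambda+i\lambda^*}(x,0)\,dx$ is real.

Let $\Phi$ be the primitive of $e^{\lambda+i\lambda^*}$ on the unrolled channel with $\Phi(0)=0$. Then $|\Phi'-1|\le C\varepsilon^{1/2}$ and $\Phi(\cdot+\Gamma)=\Phi+\Gamma_\varepsilon$. Any two points of the channel are joined within it by a path of length comparable to their distance. For small $\varepsilon$, the map $\Phi$ is therefore injective. It sends the walls to smooth periodic graphs, whose heights and slopes differ from the original ones at corresponding points by $O(\varepsilon^{1/2})$. \qed

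\end{document}
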